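\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\La}{\Lambda}
\newcommand{\ol}{\overline}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Inversion symmetry and screening operators]{Inversion symmetry
and the screening operators of deformed $\W$--algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Frenkel and Reshetikhin that,
for $\g$ of classical type, the field $T_1(z)$ commutes with both
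families of screening operators and so belongs to the deformed
$\W$--algebra of $\g$. The commutators are written as sums of residues
of one-forms $f(x)\,dx/x$. The inversion $x \mapsto 1/x$ reduces their
cancellation to a single scalar identity, which is needed only in
type $B$.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of the theorem of Frenkel and
Reshetikhin \cite[Theorem 3]{FR} on the first generating field of the
deformed $\W$--algebra of a simple Lie algebra $\g$ of classical type.
This field, $T_1(z)$, is an explicit sum of vertex operators labeled by
the weights of the vector representation. The theorem
(Theorem~\ref{main} below) says that it commutes with all the screening
operators $S_i^+$ and $S_i^-$. For $\g=A_\ell$ the result goes back to
\cite{SKAO,FF,AKOS}.

The proof in \cite{FR} quotes the type $A$ case and reduces the other
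types to it and to four computations for $B_2$ and $C_2$, one of which
is written out. Bouwknegt and Pilch \cite[Theorem 3.1]{BP} solve the
rank one problem for a product of $m$ fields in generic position, where
the $2^m$ coefficients have to satisfy an overdetermined system, and
they reach special positions by a limit. Kimura and Pestun \cite{KP}
describe the cancellation of poles by means of their iWeyl reflection.
Feigin, Jimbo, Mukhin and Vilkoviskiy \cite{FJMV} obtain $T_1(z)$ from
the quantum toroidal algebra of ${\mathfrak{gl}}_1$ and a comodule
algebra over it. Recently Assakaf \cite{As} has constructed all the
fundamental fields in types $B$ and $C$, by an algorithm related to that
of \cite{FJM}. These later works prove more than we do. The cancellation
itself is checked in them by evaluating the singular terms of the
operator products and comparing the results.

We replace this evaluation by a symmetry. With a suitable normalization,
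the contractions of $Y_i$ and of $Y_i^{-1}$ with a screening current are
one and the same rational function, taken at $x$ and at $1/x$, and the
difference equation of the current loses its constant factor. Since
$dx/x$ is odd under inversion, residues come in opposite pairs. This
settles types $A$, $C$ and $D$ without finding the value of any residue.
In type $B$ there remains one ratio of two values of a fractional linear
function. It is the coefficient of the weight zero term of $T_1(z)$, and
it is visibly the same for $S^+$ and $S^-$. The proof uses only the
definitions and the residue theorem. It needs no result in type $A$, no
reduction to low rank, no auxiliary algebra and no limiting procedure.

Several ingredients are not new. Splitting a field into strings along
each simple root and joining neighboring terms by the difference
equation is the method of \cite{FF,AKOS,FR,BP}. The two-term case of our
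Lemma~\ref{strings} is well known; see \cite[Lemma 2.1]{FJMV}, after
which it is also observed that an exchange of two parameters gives the
second screening operator. The symmetry of $T_1(z)$ under inversion of
the spectral parameters is noted in \cite[Sect.~6.1]{FR} and
\cite[Sect.~2]{BP} as a property of the finished field. What we add is
to apply the inversion to the variable of the screening current as well,
where it produces the cancellations.

Here is the plan of the paper. Sect.~2 recalls the Heisenberg algebra
and the screening operators. In Sect.~3 we derive the residue formula
and apply the inversion to it. In Sect.~4 we write down $T_1(z)$ for the
four classical series and prove the theorem.

\section{Deformed $\W$--algebras}

\subsection{The Heisenberg algebra}

The definitions in this section are those of \cite{FR}. Let $\g$ be of
type $A_\ell$, $B_\ell$, $C_\ell$ or $D_\ell$, with simple roots
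$\al_i$, fundamental weights $\om_i$ and Cartan matrix
$C_{ij}=2(\al_i,\al_j)/(\al_i,\al_i)$. Put
$(r_1,\ldots,r_\ell)=(2,\ldots,2,1)$ for $B_\ell$,
$(r_1,\ldots,r_\ell)=(1,\ldots,1,2)$ for $C_\ell$, and $r_i=1$
otherwise. The parameters $q$ and $t=q^\beta$ are generic; in particular
$q^at^b\neq 1$ for nonzero $(a,b)\in\Z^2$. All our arguments are
algebraic, so $q$ and $t$ may also be read as indeterminates. Set
$$
p_i=q^{r_i}t^{-1}, \qquad
C_{ij}(q,t)=(p_i+p_i^{-1})\delta_{ij}-[2\delta_{ij}-C_{ij}]_q,
$$
where $[n]_q=(q^n-q^{-n})/(q-q^{-1})$.

The Heisenberg algebra has two sets of generators, $a_i[n]$ and $y_i[n]$
($1\leq i\leq\ell$, $n\in\Z$), related by
$a_i[n]=\sum_j C_{ji}(q^n,t^n)\,y_j[n]$. The zero modes are central, and
for $n\neq 0$
\begin{equation} \label{ay}
[a_i[n],y_j[m]]=\frac1n\,(q^{r_in}-q^{-r_in})(t^n-t^{-n})\,
\delta_{ij}\,\delta_{n,-m}.
\end{equation}
Its Fock modules $\pi_\mu$ are labeled by the eigenvalues of the zero
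modes, which all vanish on $\pi_0$. Define $\gamma$ by
$(\gamma,\al_i)=\beta-r_i$ for all $i$ (in the notation of \cite{FR},
$\gamma=\beta\rho^\vee-r^\vee\rho$), and put
\begin{align*}
Y_i(z)&=q^{2(\gamma,\om_i)+2y_i[0]}\,
\no{\exp\Big(\sum_{m\neq0}y_i[m]z^{-m}\Big)},\\
A_i(z)&=p_i^{-2}q^{2a_i[0]}\,
\no{\exp\Big(\sum_{m\neq0}a_i[m]z^{-m}\Big)}.
\end{align*}
We write $Y_{i,a}=Y_i(za)$ and $A_{i,a}=A_i(za)$. A {\em monomial} is a
Laurent monomial in the symbols $Y_{j,a}$, and it always stands for the
corresponding normally ordered product. The relation between the two
sets of generators, together with $\al_i=\sum_jC_{ji}\om_j$, shows that
$A_{i,a}$ is a monomial:
\begin{equation} \label{AY}
A_{i,a}=Y_{i,ap_i}\,Y_{i,a/p_i}\prod_{j:\,C_{ji}=-1}Y_{j,a}^{-1}
\prod_{j:\,C_{ji}=-2}Y_{j,aq}^{-1}\,Y_{j,a/q}^{-1}.
\end{equation}

\subsection{Screening operators}

Let $Q_i$ commute with the nonzero modes and satisfy
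$[y_j[0],Q_i]=\beta r_i\delta_{ij}$, or equivalently
$[a_j[0],Q_i]=\beta r_iC_{ij}$. In a normally ordered product the
exponentials of $Q_i$ stand to the left of the zero modes. The screening
currents are
\begin{align*}
S_i^+(w)&=e^{-Q_i/r_i}\,w^{-a_i[0]/r_i}\,
\no{\exp\Big(\sum_{m\neq0}\frac{a_i[m]\,w^{-m}}{q^{r_im}-q^{-r_im}}\Big)},\\
S_i^-(w)&=e^{Q_i/\beta}\,w^{a_i[0]/\beta}\,
\no{\exp\Big(-\sum_{m\neq0}\frac{a_i[m]\,w^{-m}}{t^{m}-t^{-m}}\Big)}.
\end{align*}
The screening operator $S_i^\pm$ is the coefficient of $w^{-1}$ in
$S_i^\pm(w)$. It is defined on $\pi_0$, and more generally on each Fock
module on which the current contains only integral powers of $w$.
Everything below holds on any such module.

Consider the span of the normally ordered products of the fields
$Y_{j,a}^{\pm1}$, $a\in q^\Z t^\Z$, and their derivatives. The space
${\mathbf W}_{q,t}(\g)$ consists of those of its elements that commute
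with all the $S_i^\pm$.

\section{Commutators with a screening operator}

\subsection{The residue formula}

Throughout this section we fix $i$ and a sign, and write $S(w)$ and $S$
for $S_i^\pm(w)$ and $S_i^\pm$. Put
$$
(u,v,\kappa)=(t^{-1},\,q^{r_i},\,1/r_i)\ \text{ for } S_i^+,\qquad
(u,v,\kappa)=(q^{r_i},\,t^{-1},\,-1/\beta)\ \text{ for } S_i^-.
$$
In both cases $uv=p_i$, $v^\kappa=q$, $q^{-\kappa\beta r_i}=u$, and
\begin{equation} \label{S}
S(w)=e^{-\kappa Q_i}\,w^{-\kappa a_i[0]}\,
\no{\exp\Big(\sum_{m\neq0}s[m]\,w^{-m}\Big)},\qquad
s[m]=\frac{a_i[m]}{v^m-v^{-m}}.
\end{equation}
To a monomial $M=\prod Y_{j,a}^{n_{j,a}}$ we attach the integer
$d(M)=\sum_a n_{i,a}$, the rational function
$$
f_M(x)=\prod_a f(x/a)^{n_{i,a}},\qquad\text{where}\quad
f(x)=\frac{x-u}{ux-1},
$$
and the fields
$$
E(M,x)=u^{d(M)}\,zx\,\no{M\,S(zx)}.
$$

\begin{lem} \label{residue}
{\em If the poles of $f_M$ in $\C^\times$ are simple, then
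\begin{equation} \label{res}
[S,M]=\sum_{\xi\in\C^\times}E(M,\xi)\,\Res_{x=\xi}f_M(x)\,\frac{dx}{x}.
\end{equation}
For every monomial $M$ and every $b\in\C^\times$,
\begin{equation} \label{shift}
E(M,bv)=E(MA_{i,b}^{-1},\,b/v).
\end{equation}}
\end{lem}

\begin{proof}
The fields $Y_j$ with $j\neq i$ have trivial contraction with $S(w)$.
For $j=i$, formula \eqref{ay} and the definition of $Q_i$ give
$$
[y_i[n],s[-n]]=-[s[n],y_i[-n]]=\frac{u^n-u^{-n}}{n},\qquad
q^{2y_i[0]}e^{-\kappa Q_i}=u^2e^{-\kappa Q_i}q^{2y_i[0]}.
$$
Therefore
\begin{align*}
Y_i(z)S(w)&=u^2\,\frac{1-u^{-1}w/z}{1-uw/z}\,\no{Y_i(z)S(w)},
& |w|&\ll|z|,\\
S(w)Y_i(z)&=\frac{1-uz/w}{1-u^{-1}z/w}\,\no{Y_i(z)S(w)},
& |w|&\gg|z|,
\end{align*}
and both prefactors equal $uf(w/z)$. Contractions are multiplicative, so
$w\,S(w)M$ and $w\,MS(w)$ are the expansions of $f_M(x)E(M,x)$ in
$x=w/z$ at $\infty$ and at $0$, respectively. The commutator $[S,M]$ is
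the difference of their constant terms. The matrix elements of $E(M,x)$
are Laurent polynomials in $x$, so the residue theorem gives
\eqref{res}.

Comparing exponents in \eqref{S}, we get
$S(w/v)=u^2v^2\,\no{A_i(w)S(wv)}$. Put $w=zb$. Since $d(A_{i,b})=2$,
$$
E(MA_{i,b}^{-1},b/v)=u^{d(M)-2}\,\frac{zb}{v}\,u^2v^2\,\no{M\,S(zbv)}
=E(M,bv). \qedhere
$$
\end{proof}

\subsection{The inversion}

The function $f$ satisfies $f(x)^{-1}=f(1/x)$. Hence, if we put
$$
h(x)=f(x/p_i)=\frac{x-u^2v}{u(x-v)},
$$
the factors of a monomial $M$ contribute to $f_M$ by the rule
\begin{equation} \label{rule}
Y_{i,ap_i}\ \longmapsto\ h(x/a),\qquad\qquad
Y_{i,a/p_i}^{-1}\ \longmapsto\ h(a/x).
\end{equation}
The only singularity of $h$ is a simple pole at $v$. Let $R$ be the
residue of $h(x)\,dx/x$ there. The form $dx/x$ is invariant under
dilations and odd under inversion, so
\begin{equation} \label{odd}
\Res_{x=av}h(x/a)\,\frac{dx}{x}=R,\qquad\qquad
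\Res_{x=a/v}h(a/x)\,\frac{dx}{x}=-R.
\end{equation}

Let $N$ be a monomial that does not involve $Y_i$. An
{\em $i$--doublet} with center $b$ is a sum
$$
M_0+M_1,\qquad M_0=N\,Y_{i,bp_i},\quad M_1=M_0A_{i,b}^{-1}.
$$
If $r_i=1$, an {\em $i$--triplet} with center $b$ is a sum
$M_0+cM_1+M_2$, where
$$
M_0=N\,Y_{i,bp_i/q}\,Y_{i,bp_iq},\quad M_1=M_0A_{i,b/q}^{-1},\quad
M_2=M_1A_{i,bq}^{-1},
$$
and
\begin{equation} \label{c}
c=\frac{(q+q^{-1})(qt^{-1}-q^{-1}t)}{q^2t^{-1}-q^{-2}t}
=\frac{(1-q^4)(1-q^2t^{-2})}{(1-q^2)(1-q^4t^{-2})}.
\end{equation}

\begin{lem} \label{strings}
{\em Every $i$--doublet and every $i$--triplet commutes with $S$.}
\end{lem}

\begin{proof}
After rescaling $z$ we may assume that $b=1$. For a doublet, \eqref{AY}
and \eqref{rule} give $f_{M_0}=h(x)$ and $f_{M_1}=h(1/x)$. By
\eqref{res} and \eqref{odd},
$$
[S,M_0+M_1]=R\,\big(E(M_0,v)-E(M_1,1/v)\big),
$$
which is zero by \eqref{shift}.

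For a triplet we have in the same way
$$
f_{M_0}=h(xq)\,h(x/q),\qquad f_{M_1}=h(x/q)\,h(1/(xq)),\qquad
f_{M_2}=h(q/x)\,h(1/(xq)).
$$
All poles are simple. The inversion exchanges $f_{M_0}$ with $f_{M_2}$
and fixes $f_{M_1}$, and accordingly \eqref{res} and \eqref{odd} give
\begin{align*}
[S,M_0+cM_1+M_2]
={}&R\,h(v/q^2)\,\big(E(M_0,v/q)-E(M_2,q/v)\big)\\
&-R\,c\,h(1/(vq^2))\,\big(E(M_1,1/(vq))-E(M_1,vq)\big)\\
&+R\,h(vq^2)\,\big(E(M_0,vq)-E(M_2,1/(vq))\big).
\end{align*}
By \eqref{shift} with $b=1/q$ and $b=q$, the differences in the first
two lines are equal. These two lines therefore cancel, because
$\{u,v\}=\{q,t^{-1}\}$ and so
\begin{equation} \label{ratio}
\frac{h(v/q^2)}{h(1/(vq^2))}
=\frac{(1-q^2u^2)(1-q^2v^2)}{(1-q^2)(1-q^2u^2v^2)}=c.
\end{equation}
The third line vanishes by itself. If $u=q$, then $h(vq^2)=0$. If $v=q$,
then \eqref{shift} gives
$E(M_0,q^2)=E(M_0A_{i,q}^{-1},1)=E(M_2,q^{-2})$.
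\end{proof}

\section{Lie algebras of classical types}

\subsection{The fields $\La_k$}

Put $p=p_1$, so that $p=q^2t^{-1}$ for $B_\ell$ and $p=qt^{-1}$
otherwise, and set $Y_{0,a}=Y_{\ell+1,a}=1$. In each series the list of
fields begins with
\begin{equation} \label{La}
\La_k=Y_{k,p^{1-k}}\,Y_{k-1,p^{-k}}^{-1}.
\end{equation}
For $B_\ell$, $C_\ell$ and $D_\ell$ we also specify a point $\si$. We
let $M\mapsto M^*$ be the multiplicative involution on monomials given
by
$$
Y_{j,\si a}^*=Y_{j,\si/a}^{-1},
$$
and define $\La_{\ol k}=\La_k^*$ for $k=1,\ldots,\ell$.

\subsubsection{The series $A_\ell$}
Here $J=\{1,\ldots,\ell+1\}$, and \eqref{La} holds for all $k\in J$.

\subsubsection{The series $B_\ell$}
Here $J=\{1,\ldots,\ell,0,\ol\ell,\ldots,\ol1\}$ and $\si=qp^{-\ell}$.
Formula \eqref{La} holds for $1\leq k\leq\ell-1$, and, with $c$ as in
\eqref{c},
$$
\La_\ell=Y_{\ell,\si p}\,Y_{\ell,\si p/q^2}\,Y_{\ell-1,\si/q}^{-1},
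\qquad \La_0=c\,Y_{\ell,\si p}\,Y_{\ell,\si/p}^{-1}.
$$

\subsubsection{The series $C_\ell$}
Here $J=\{1,\ldots,\ell,\ol\ell,\ldots,\ol1\}$ and
$\si=q^{-1}p^{-\ell}$. Formula \eqref{La} holds for $1\leq k\leq\ell$.

\subsubsection{The series $D_\ell$}
Here $J=\{1,\ldots,\ell,\ol\ell,\ldots,\ol1\}$ and $\si=p^{1-\ell}$.
Formula \eqref{La} holds for $1\leq k\leq\ell-2$, and
$$
\La_{\ell-1}=Y_{\ell-1,\si p}\,Y_{\ell,\si p}\,Y_{\ell-2,\si}^{-1},
\qquad \La_\ell=Y_{\ell,\si p}\,Y_{\ell-1,\si/p}^{-1}.
$$

\begin{rem}
These are the fields of \cite[Sect.~5.1]{FR}. To compare the barred
ones, note that \eqref{La} gives
$\La_{\ol k}=Y_{k-1,\si^2p^k}\,Y_{k,\si^2p^{k-1}}^{-1}$, where $\si^2$
equals $q^{2-4\ell}t^{2\ell}$, $q^{-2-2\ell}t^{2\ell}$ and
$q^{2-2\ell}t^{2\ell-2}$ for $B_\ell$, $C_\ell$ and $D_\ell$,
respectively. In the first formula given there for $\La_{\ol{\ell-1}}$
in type $D_\ell$, an exponent $-1$ is missing from the last factor; the
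recursive formula that follows it agrees with ours.\qed
\end{rem}

\subsection{The field $T_1(z)$}

\begin{thm}[\cite{FR}] \label{main}
{\em Let $\g$ be of type $A_\ell$, $B_\ell$, $C_\ell$ or $D_\ell$. Then
$T_1(z)=\sum_{k\in J}\La_k$ commutes with $S_i^+$ and $S_i^-$ for every
$i=1,\ldots,\ell$. Consequently $T_1(z)\in{\mathbf W}_{q,t}(\g)$.}
\end{thm}

\begin{proof}
Fix $i$. A monomial that does not involve $Y_i$ commutes with $S_i^\pm$
by \eqref{res}. By Lemma~\ref{strings}, it is enough to group the terms
that do involve $Y_i$ into $i$--doublets and $i$--triplets. Formula
\eqref{AY} gives $A_{i,\si a}^*=A_{i,\si/a}^{-1}$. So if $M_0+M_1$ is an
$i$--doublet with center $\si a$, then $M_1^*+M_0^*$ is an $i$--doublet
with center $\si/a$.

Suppose that $i<\ell$ or that $\g=A_\ell$. Then $p_i=p$, the only factor
of $\La_i$ that involves $Y_i$ is $Y_{i,p^{1-i}}$, and
$\La_{i+1}=\La_iA_{i,p^{-i}}^{-1}$ by \eqref{AY}. Thus $\La_i+\La_{i+1}$
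is an $i$--doublet. Outside type $A$, so is its image
$\La_{\ol{i+1}}+\La_{\ol i}$. No other term involves $Y_i$.

Now let $i=\ell$. For $C_\ell$ we have
$\La_\ell=Y_{\ell,\si p_\ell}Y_{\ell-1,\si q}^{-1}$ and
$\La_{\ol\ell}=\La_\ell A_{\ell,\si}^{-1}$, so
$\La_\ell+\La_{\ol\ell}$ is a doublet. For $D_\ell$ we have
$\La_{\ol\ell}=\La_{\ell-1}A_{\ell,\si}^{-1}$, so
$\La_{\ell-1}+\La_{\ol\ell}$ and its image
$\La_\ell+\La_{\ol{\ell-1}}$ are doublets. For $B_\ell$ we have
$p=qp_\ell$ and $\La_0/c=\La_\ell A_{\ell,\si/q}^{-1}$. This monomial is
fixed by $*$, so it also equals $\La_{\ol\ell}A_{\ell,\si q}$. Hence
$\La_\ell+\La_0+\La_{\ol\ell}$ is a triplet with center $\si$. In each
case no other term involves $Y_\ell$.
\end{proof}

\begin{rem}
The proof also shows that $[S_i^\pm(w),T_1(z)]$ is a total difference,
which is the form in which the result is established in \cite{FR}.
Indeed, $w[S(w),M]$ is given by the right hand side of \eqref{res} with
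the term at $\xi$ multiplied by $\sum_{n\in\Z}(w/(z\xi))^n$. Each
cancellation in Lemma~\ref{strings} joins two points $\xi$ whose ratio
is $v^2$ or $v^4$. So $w[S(w),T_1(z)]=G(w)-G(wv^2)$ for some formal
series $G$.\qed
\end{rem}

\begin{rem}
Some evaluation such as \eqref{ratio} is unavoidable, since the theorem
fails in type $B_\ell$ if $c$ is replaced by any other constant. The
commutator with $S_\ell^\pm$ would then be a nonzero multiple of
$E(M_1,vq)-E(M_1,1/(vq))$, in the notation of Lemma~\ref{strings}. On
$\pi_0$, the matrix element of this field between the vacuum vectors is
a nonzero multiple of $vq-1/(vq)$.\qed
\end{rem}

\end{document}
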